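# Alignment Completeness for Recursive Programs

Claude

*Autonomous unpublished manuscript*

**Abstract.** A relational Hoare logic is alignment complete if every proof by alignment of two executions can be turned into a derivation with the same assertions. Such logics are known for while programs. With recursion, an alignment interleaves two call stacks, and the usual procedure rules require the calls of the two sides to nest. We give a logic whose contracts quantify over continuations. It is alignment complete for all alignments, nested or not, whose assertions depend on the stacks in a regular way. We then allow arbitrary, even noncomputable, dependence on the history, and classify the disciplines on the order of returns that admit an effective alignment complete logic. The criterion is a condition on a finite graph. Whenever any effective logic is complete for a discipline, ours is.

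## I. Introduction

Many changes to a recursive program keep its basic operations and alter only how the work is divided among calls. To justify such a change, one would like to line up the basic operations of the two versions. Write $c\mid c':P\approx\!>Q$ for the judgment that any two terminating executions of $c$ and $c'$, started in stores related by $P$, end in stores related by $Q$. Primed variables refer to the right-hand store. Consider this program, in which $\sqcup$ is nondeterministic choice.

```
item  =  assume i < n;  acc := f(acc, i);  i := i + 1
walk  ⇐  item ⊔ (walk; walk)
main  ⇐  walk;  assume i = n
```

Its result does not depend on the choices:

$$main\mid main:\ i=i'\land n=n'\land acc=acc'\ \approx\!>\ acc=acc'.$$

To see this, pair the $k$th item on the left with the $k$th item on the right. The precondition holds after each pair, and nothing needs to be known about $f$.

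Nagasamudram and Naumann [1] proposed to judge a relational Hoare logic (RHL) by whether it can express such arguments without new assertions. They called this *alignment completeness*. Together with Banerjee they obtained a logic that is alignment complete for a general class of product automata [2]. These results are for programs without procedures.

For procedures, one normally relates a call on the left to a call on the right by a contract [3], [4], or builds a product program with a single stack [5], [6]. Both methods rely on *nesting*: a call on one side returns before any earlier pending call on the other. The argument above does not nest. Suppose the left execution always splits off the last item and the right always splits off the first. Then the left is returning from old calls while the right is making new ones.

This raises two questions. The first is which rules capture alignments that do not nest. The second is how far any set of rules can go. An annotation of a while program is a finite table. With recursion, the assertion at a pair of control points may depend on two unbounded stacks, so an annotation can use finitely many assertions and still have no finite description.

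*We answer the first question with a logic, $\mathsf{RHL}^\mu$, that is alignment complete for every alignment with a regular annotation, whatever the order of its calls and returns (Theorem 2). We answer the second for arbitrary annotations and a broad family of disciplines on the order of returns. We determine exactly which disciplines admit an effective alignment complete logic, and show that $\mathsf{RHL}^\mu$ is complete for all of those (Theorem 3).*

The disciplines that admit a logic include nesting, bounded departures from nesting, phases in which only one side returns, and any finite succession of these. If the choice between nested and non-nested returns is left free, even on just one side, no effective logic is complete.

*Outline.* Sec. II defines programs and alignments. Sec. III gives the logic, and Sec. IV proves it complete for regular annotations. Sec. V defines disciplines and states the classification. Secs. VI and VII prove its two directions. Sec. VIII discusses related work and open questions.

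## II. Programs and alignments

*Commands.* The syntax is

$$c::=a\mid p\mid X\mid \mathsf{skip}\mid \mathsf{fail}\mid c;c\mid c\sqcup c\mid c^*.$$

A primitive action $a$, such as an assignment or $\mathsf{assume}\ e$, denotes a relation on stores. Conditionals and while loops are the usual abbreviations. A ***program*** is a finite set of declarations $p\Leftarrow body(p)$, including a procedure $main$ that is never called. Program variables are global. Command variables $X$ occur only in proofs. Assertions are sets of store pairs, and $\Rightarrow$ is inclusion.

A command denotes a set $T(c)$ of ***traces***, that is, finite sequences of actions. It is read as a regular expression in which $\mathsf{fail}$ is empty and a valuation assigns a set of traces to each $X$. The sets $T(p)$ are the least solution of

$$T(p)=\mathsf{call}\cdot T(body(p))\cdot\mathsf{ret}.$$

The actions $\mathsf{call}$ and $\mathsf{ret}$ leave the store unchanged and do not occur in bodies.

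Write $c\le d$ if $c$ is included in $d$ as a regular expression, with actions, procedure names and command variables all treated as letters. This relation is decidable and implies $T(c)\subseteq T(d)$.

*Histories.* Fix a left and a right program. The ***control points*** of $p$ are the states of the position automaton of $body(p);\mathsf{ret}$. Thus there is an entry point and a point for each occurrence of a letter. There is an edge $n\xrightarrow{x}m$ when $m$ is an occurrence of $x$ that can come next after $n$. The occurrence of $\mathsf{ret}$ is the exit. A side is ***finished*** when it is at the exit of its $main$.

A ***configuration*** $(n,n',w)$ has a control point for each side and a ***stack word*** $w$. This word lists the pending return points of both sides in the order in which the calls were made. A ***step*** follows one edge on one side.

- An edge $n\xrightarrow{p}m$ is a ***call***. It appends $m$ to $w$ and moves to the entry of $p$.
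- A $\mathsf{ret}$ edge outside $main$ is a ***return***. It deletes the last letter $m$ *of its own side* from $w$ and moves to $m$.
- Any other edge performs its action and moves to its target.

A ***history*** is a finite sequence of steps starting from the two entries of $main$ and the empty word. Histories ignore data. Let $wp(e,R)$ be the weakest liberal precondition of $R$ for step $e$, acting on its own side.

*Alignments.* An ***annotated alignment*** assigns assertions $\mathcal L(\rho)$ and $\mathcal R(\rho)$ to each history $\rho$, using finitely many assertions in all. They say when to advance on the left and when on the right. The condition of a finished side must be false.

For a spec $P\approx\!>Q$, let $an(\rho)$ be $Q$ if both sides are finished, and $\mathcal L(\rho)\lor\mathcal R(\rho)$ otherwise. The alignment is ***valid*** if $P\Rightarrow an(\varepsilon)$ and the following verification conditions (VCs) hold for every history $\rho e$:

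$$\mathcal L(\rho)\Rightarrow wp(e,an(\rho e))\ \text{ for left steps }e,\qquad \mathcal R(\rho)\Rightarrow wp(e,an(\rho e))\ \text{ for right steps }e.$$

Validity implies $main\mid main':P\approx\!>Q$. Given two terminating executions, one repeatedly advances a side whose condition holds, and this maintains $an$.

The functions $\mathcal L,\mathcal R$ need not be computable. The joint steps of [1], [2] are represented by a left step followed by a right step, with a weakest precondition in between.

The ***associated assertions*** are the Boolean combinations of $P$, $Q$ and the values of $\mathcal L$ and $\mathcal R$. A logic is ***alignment complete*** for a class of alignments if, for every valid member of the class, it derives the judgment using only associated assertions.

An annotated alignment is ***regular*** if there is a morphism $h$ from stack words to a finite monoid such that $\mathcal L(\rho)$ and $\mathcal R(\rho)$ depend only on $n,n',h(w)$, where $(n,n',w)$ is the last configuration of $\rho$. Equivalently, a finite automaton reading $w$ selects the assertions. Because $w$ interleaves the two stacks, regular annotations can also describe lockstep recursion, in which the stacks correspond frame by frame.

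## III. A logic of continuation contracts

A ***contract*** has the form $\forall\vec X.\,H\to J$, where $J$ is a judgment and $H$ is a finite set of judgments. A judgment counts as a contract with $\vec X$ and $H$ empty. The variables typically stand for what the two programs will do after the commands in $J$. For instance,

$$\forall X,Y.\ \{X\mid q^*;Y:R\approx\!>Q\}\ \to\ p;X\mid q;Y:P\approx\!>Q$$

allows $p$ to be discharged while the right side still has work pending.

Sequents have the form $\Gamma;\Delta\vdash J$, where $\Gamma$ and $\Delta$ are finite sets of contracts. Those in $\Gamma$ may be used now. Those in $\Delta$ become available after a step. The rules of $\mathsf{RHL}^\mu$ follow. Contexts are omitted where they do not change. Rules Act, Call and Choice also have right-side versions. In Conseq and Choice, $k$ may be $0$, and the empty choice is $\mathsf{fail}$.

$$\text{Skip}\ \ \frac{}{\mathsf{skip}\mid\mathsf{skip}:Q\approx\!>Q}
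\qquad
\text{Seq}\ \ \frac{c\mid c':P\approx\!>R\qquad d\mid d':R\approx\!>Q}{c;d\mid c';d':P\approx\!>Q}$$

$$\text{Conseq}\ \ \frac{P\Rightarrow P_1\lor\dots\lor P_k\qquad c\mid c':P_i\approx\!>Q_i\ \text{ and }\ Q_i\Rightarrow Q\ \text{ for all }i}{c\mid c':P\approx\!>Q}$$

$$\text{Choice}\ \ \frac{c_i\mid c':P\approx\!>Q\ \text{ for all }i}{c_1\sqcup\dots\sqcup c_k\mid c':P\approx\!>Q}
\qquad
\text{Refine}\ \ \frac{c\le d\qquad c'\le d'\qquad d\mid d':P\approx\!>Q}{c\mid c':P\approx\!>Q}$$

$$\text{Act}\ \ \frac{P\Rightarrow wp(a,R)\qquad \Gamma\cup\Delta;\emptyset\vdash c\mid c':R\approx\!>Q}{\Gamma;\Delta\vdash a;c\mid c':P\approx\!>Q}$$

$$\text{Call}\ \ \frac{\Gamma\cup\Delta;\emptyset\vdash body(p);\mathsf{ret};c\mid c':P\approx\!>Q}{\Gamma;\Delta\vdash p;c\mid c':P\approx\!>Q}$$

$$\text{Use}\ \ \frac{(\forall\vec X.\,H\to J)\in\Gamma\qquad \Gamma;\Delta\vdash J_0[\vec d/\vec X]\ \text{ for all }J_0\in H}{\Gamma;\Delta\vdash J[\vec d/\vec X]}$$

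$$\text{Rec}\ \ \frac{\Gamma\cup H;\Delta\cup\Sigma\vdash J\ \text{ for all }(\forall\vec X.\,H\to J)\in\Sigma\qquad \Gamma\cup\Sigma;\Delta\vdash J_0}{\Gamma;\Delta\vdash J_0}$$

In Rec, the variables $\vec X$ must not be free in $\Gamma$, $\Delta$ or $\Sigma$. For contracts that simply relate two procedure names, Rec, Call and Seq give the familiar rule for pairs of recursive procedures. Refine is an inequational form of the Kleene algebra rewriting rule of [2].

**Proposition 1 (soundness).** *If $\emptyset;\emptyset\vdash J$ is derivable then $J$ is true.*

We use step indexing [7]. Fix a valuation. A judgment holds *at $k$* if it is true of all trace pairs of combined length less than $k$. A contract $\forall\vec X.\,H\to J$ holds at $k$ if, for all $j\le k$ and all values of $\vec X$, whenever $H$ holds at $j$ so does $J$. Both notions are downward closed in $k$.

Call $\Gamma;\Delta\vdash J$ *valid* if, for every valuation and every $k$, the judgment $J$ holds at $k$ whenever $\Gamma$ holds at $k$ and $\Delta$ holds at all $j<k$. We check that the rules preserve validity.

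Skip, Seq, Conseq, Choice, Refine and Use are sound at each fixed $k$. The conclusions of Act and Call are trivial at $0$. At $k>0$ they follow from their premises at $k-1$, since these rules remove the first action of a trace.

For Rec, suppose $\Gamma$ holds at $k$ and $\Delta$ holds below $k$. The first group of premises shows, by induction on $j\le k$, that $\Sigma$ holds at $j$. The last premise then gives $J_0$ at $k$. ∎

## IV. Alignment completeness for regular annotations

**Theorem 2.** *$\mathsf{RHL}^\mu$ is alignment complete for regular annotated alignments.*

There is no restriction here on the order of calls and returns. The idea of the proof is that when a return first reaches into some prefix of the stack word, everything above that prefix belongs to the other side. What remains above can therefore be described by a command of a single program.

*Preparation.* Take a valid regular alignment. A configuration is reached by some history exactly when its left and right parts are reachable in their own programs. This is a regular condition on $w$, since each part is a chain of call sites.

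So we may assume that $h$ is onto a finite monoid $M$ and also determines reachability. Set $\mathcal L$, $\mathcal R$ and $an$ to false at unreachable configurations. The VCs then hold at all configurations. For $q=(n,n')$ and $t\in M$ we write $an(q,t)$, and similarly for $\mathcal L,\mathcal R$.

For a control point $n$, let $\langle n\rangle$ be a regular expression for the words leading from $n$ to the exit of its procedure. For an exit it is $\mathsf{skip}$. For any other point,

$$\langle n\rangle\le\bigsqcup_{n\xrightarrow{x}m}x;\langle m\rangle. \tag{1}$$

Also $body(p);\mathsf{ret}\le\langle n\rangle$ when $n$ is the entry of $p$.

For $l\in M$, let $\langle l\rangle_L$ be a regular expression for the union of all $\langle m_k\rangle;\dots;\langle m_1\rangle$ such that $m_1\dots m_k$ consists of left letters and has value $l$. It exists because regular languages are closed under reversal and substitution. We have the *folding* laws

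$$\mathsf{skip}\le\langle1\rangle_L,\qquad \langle m\rangle\le\langle h(m)\rangle_L,\qquad \langle l'\rangle_L;\langle l\rangle_L\le\langle ll'\rangle_L .$$

We can also *split* $\langle l\rangle_L$. It is below the choice of the following summands:

- $\mathsf{skip}$, if $l=1$;
- $\langle m\rangle;\langle l_0\rangle_L$, for each left letter $m$ and each value $l_0$ of a left word with $l_0h(m)=l$.

Define $\langle r\rangle_R$ symmetrically. We use Refine silently for folding, associativity, units and distributivity.

*The contracts.* Think of $X,Y$ as the two continuations stored in a prefix of value $t$. Let $H_t[X,Y]$ consist of these judgments, for all $q=(n,n')$ and $l,r\in M$:

$$\langle n\rangle;\langle l\rangle_L;X\ \mid\ \langle n'\rangle;Y\ :\ an(q,tl)\approx\!>Q, \tag{2}$$

$$\langle n\rangle;X\ \mid\ \langle n'\rangle;\langle r\rangle_R;Y\ :\ an(q,tr)\approx\!>Q. \tag{3}$$

They cover the case of a one-sided block above the prefix. Two blocks, in either order, are covered by

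$$\langle n\rangle;\langle l\rangle_L;X\ \mid\ \langle n'\rangle;\langle r\rangle_R;Y\ :\ an(q,tlr)\approx\!>Q, \tag{4}$$

$$\langle n\rangle;\langle l\rangle_L;X\ \mid\ \langle n'\rangle;\langle r\rangle_R;Y\ :\ an(q,trl)\approx\!>Q. \tag{5}$$

Let $\Sigma$ contain the contracts $\forall X,Y.\,H_t[X,Y]\to J$ for all $t$ and all corresponding judgments $J$ of the form (4) or (5). Let it also contain the judgments in $H_1[\mathsf{skip},\mathsf{skip}]$. This set is finite. We derive the premises of Rec for $\Sigma$.

*Deriving (4).* We have $H_t[X,Y]$ available and $\Sigma$ waiting for a step. Split both blocks and apply Choice. If either block becomes $\mathsf{skip}$, the goal follows from (2) or (3).

Otherwise the two blocks have top letters $m_1,m_2$, with $l=l_0h(m_1)$ and $r=r_0h(m_2)$. Choose a word $u\,z_1m_1\,z_2m_2$ in which $h(u)=t$, the word $z_1$ is a left word of value $l_0$, and $z_2$ is a right word of value $r_0$. If this word is unreachable at $q$, the precondition is false and Conseq applies.

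If it is reachable, neither side is finished. Use Conseq to separate the cases $\mathcal L(q,tlr)$ and $\mathcal R(q,tlr)$. On the scheduled side, apply (1), Choice, and then Act or Call. The VC at the chosen word lets us continue with the annotation of the next configuration as precondition. Now $\Sigma$ is available. Let $q''$ be the new pair of points.

- After an ordinary action the goal is (4) for $q'',t,l,r$.
- After a return it is (4) with $l_0$ in place of $l$, or $r_0$ in place of $r$.
- After a right call with return point $m$ it is (4) with $rh(m)$ in place of $r$.

In these three cases Use applies, with premises $H_t[X,Y]$.

The remaining case is a left call with return point $m$. The new precondition is $an(q'',tlr\,h(m))$. The goal is an instance of (5) with prefix value $tl$, right block $r$, left block $h(m)$, and $\langle l\rangle_L;X$ substituted for $X$. To apply Use we need $H_{tl}[\langle l\rangle_L;X,\ Y]$. Its judgments of form (2) follow by folding from those in $H_t[X,Y]$. Its judgments of form (3) are of form (4) for the original $t$ and $l$, so they follow from $\Sigma$ and $H_t[X,Y]$.

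The derivation of (5) is symmetric.

*Deriving $H_1[\mathsf{skip},\mathsf{skip}]$.* By symmetry consider (2). Split the left block, and for each summand choose a corresponding left word. If it is unreachable at $q$, the precondition is false. If it is reachable and both sides are finished, it is empty and Skip applies.

Otherwise take a step as above. The right side cannot return, because its stack is empty. After a right call, the goal is an instance of (4) with $t=1$ and $X=Y=\mathsf{skip}$, whose premises belong to $\Sigma$. After any other step, the goal is again in $H_1[\mathsf{skip},\mathsf{skip}]$.

*Conclusion.* For the last premise of Rec, apply Call to both main procedures. Since $P\Rightarrow an(\varepsilon)$, the goal follows from (2) with $t=l=1$, $X=Y=\mathsf{skip}$, and $q$ the pair of entries. Only associated assertions have been used. ∎

## V. Return disciplines

We now drop regularity. Instead we restrict the order in which an alignment may schedule returns.

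Fix a finite set of ***colours***, each belonging to one side, with at least one for each side. Colours allow different calls to be treated differently. A ***situation*** is a word of colours with one underlined letter, which must be the last letter of its side. It describes the stack word at a return, with the returning frame underlined.

A ***policy*** is a set of situations closed under deleting letters that are not underlined. The closure condition says that inlining some calls cannot make another return illegal. By Higman's lemma [8], every policy is a regular language.

A ***discipline*** is a finite sequence $D_1,\dots,D_k$ of policies. A history with coloured calls ***obeys*** it if the history can be cut into $k$ consecutive parts, possibly empty, such that every return in part $i$ is permitted by $D_i$.

A history is ***live*** for an annotated alignment if each of its steps is taken on a side whose condition, at that moment, is not the false assertion. The alignment ***follows*** the discipline if calls can be coloured so that every live history obeys it. The colour of a call may be any function of the history up to and including that call.

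Here are some policies with one colour per side.

- *Nested:* the underlined letter is last.
- *Nested with slack $b$:* at most $b$ letters follow the underlined one.
- *Left only:* every left return is permitted, and no right return. This covers all alignments when the right program has no calls. Alternating it with *right only* gives the bounded-phase disciplines of [9].
- *Ordered:* every left return is permitted, and a right return is permitted when no left call is pending, as in [10].

Fix a policy $D$, and let $\gamma,\delta$ be colours of opposite sides. Say that

- $\gamma$ ***overtakes*** $\delta$ if $\gamma^m\underline\gamma\,\delta^n\in D$ for all $m,n$;
- $\delta$ ***returns over*** $\gamma$ if $\gamma^m\delta^n\underline\delta\in D$ for all $m,n$.

A ***conflict*** is a pair for which both hold. A policy is ***tame*** if it has no conflict and its overtaking relation is acyclic. All the policies listed above are tame. The policy permitting all nested returns and all left returns has a conflict.

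To speak about all possible logics, call a program or assertion ***linear*** if its variables are integers and its actions or formulas are given in Presburger arithmetic. A logic is ***effective*** if the linear judgments that it derives using only linear assertions form a recursively enumerable set. This holds for any logic with finite derivations whose rule instances are decidable apart from entailments between assertions. In particular it holds for $\mathsf{RHL}^\mu$.

**Theorem 3 (classification).** *For every discipline the following are equivalent.*

1. *Each of its policies is tame.*
2. *$\mathsf{RHL}^\mu$ is alignment complete for the annotated alignments that follow it.*
3. *Some sound and effective logic is alignment complete for the annotated alignments that follow it.*

Proposition 1 gives (2)⇒(3). Sec. VI proves (1)⇒(2), and Sec. VII proves (3)⇒(1).

## VI. Tame disciplines have regular annotations

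Suppose a valid annotated alignment follows a discipline $D_1,\dots,D_k$ of tame policies. We construct a valid regular alignment whose assertions are among the associated assertions of the given one. Theorem 2 then supplies the derivation.

*A game.* The ***atoms*** are the minimal nonempty associated assertions. They partition the store pairs. Two players, Eve and Adam, maintain a configuration with a coloured stack word, an atom $A$, and a ***stage*** $i\le k$. Each round goes as follows.

1. If both sides are finished, the play ends and Eve wins iff $A\Rightarrow Q$. Otherwise she picks an unfinished side.
2. Adam picks the edge for a step on that side, and an atom $A'$ such that the step takes some store pair in $A$ to one in $A'$. If he cannot, Eve wins.
3. The step is performed and $A'$ replaces $A$. For a call, Eve picks its colour. For a return, the stage becomes the least $j\ge i$ such that $D_j$ permits it. If there is no such $j$, Eve loses.

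Eve wins infinite plays.

Eve wins from the initial configuration at stage $1$ for every atom $A\Rightarrow P$. She picks a side whose condition contains the current atom, and uses the given colouring. The VCs keep the atom within $an(\rho)$, where $\rho$ is the history played. That history is live, so it obeys the discipline. By induction along $\rho$, the stage of the game never exceeds the index of the current part in a cut witnessing this. So she never runs out of stages.

Write a position in stage $i$ as $(q,w)$. Here $w$ is the coloured stack word, and $q$ now stands for all the remaining, finite, information, including progress within the round. Let $W_i$ be the set of positions in stage $i$ from which Eve wins.

**Lemma 4.** *For each $i$ and $q$, the language $\{w:(q,w)\in W_i\}$ is regular.*

The proof is by downward induction on $i$. Fix $i$ and write $D=D_i$ and $W=W_i$. Regard a play as ending when it leaves stage $i$, with its winner determined by the later stages.

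Deleting the last letter of a given side is a rational function on words. So, by regularity of the policies and the induction hypothesis, there is a morphism $h$ to a finite monoid such that $h(w)$ determines:

- which colours occur in $w$;
- for each side, whether $D$ permits a return on that side;
- for each $q$ at which a return not permitted by $D$ is about to be performed, who wins.

We shall compare positions by *copying*. Suppose that in each of a set of pairs of positions, one of two things holds. Either the two positions are known to have the same winner, or they have the same $q$ and the same $h$-value, and identical moves that stay in the stage lead to another pair in the set. Then the positions in every pair have the same winner. Eve copies her winning strategy from one play to the other until she reaches a pair of the first kind.

Since $D$ is closed under deletion, we can choose $N\ge1$ such that, for all $\gamma,\delta$ of opposite sides,

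$$\gamma^N\underline\gamma\,\delta^N\notin D\quad\text{unless $\gamma$ overtakes $\delta$}, \tag{6}$$

$$\gamma^N\delta^N\underline\delta\notin D\quad\text{unless $\delta$ returns over $\gamma$}. \tag{7}$$

Define $u\equiv u'$ to mean that $(q,uv)\in W\iff(q,u'v)\in W$ for all $q,v$. This is a right congruence. By the Myhill–Nerode theorem it suffices to show that it has finite index.

For a set $E$ of colours and a number $B$, let $\Lambda(E,B)$ be the set of words in which each colour outside $E$ occurs at most $B$ times. We prove:

> For all $E$ and $B$, the set $\Lambda(E,B)$ meets finitely many classes of $\equiv$.

Taking $E$ to be the set of all colours then gives the lemma.

As overtaking is acyclic, we can number the colours so that each overtakes only colours with smaller numbers. Give colour number $j$ the weight $2^j$. We use induction on the total weight of $E$, for all $B$ at once. The set $\Lambda(\emptyset,B)$ is finite. For the induction step let $B'=\max(B,N)$.

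*Step 1: tails.* Fix $\gamma\in E$. A ***$\gamma$-tail*** is a word of the side opposite to $\gamma$ in which every colour that $\gamma$ does not overtake occurs fewer than $N$ times. We construct an equivalence $\sim$ of finite index on $\gamma$-tails such that

$$z\sim z'\text{ and }x\in\Lambda(E,B)\quad\text{imply}\quad (q,xz)\in W\iff(q,xz')\in W\ \text{ for all }q. \tag{8}$$

Factor a tail as $z=z_0z_1$. Here $z_0$ is the longest prefix whose last letter is preceded by at least $N$ letters of the same colour, or is empty if there is no such prefix. Each colour occurs at most $N$ times in $z_1$. Put $z\sim z'$ if

$$z_1=z_1',\qquad h(z_0)=h(z_0'),\qquad yz_0\equiv yz_0'\ \text{ for all }y\in\Lambda(E\setminus\{\gamma\},B').$$

To see that the index is finite, let $E'$ consist of $E\setminus\{\gamma\}$ and the colours that $\gamma$ overtakes. Both $E\setminus\{\gamma\}$ and $E'$ weigh less than $E$. So the words $y$ meet finitely many classes of $\equiv$, and so do the words $yz_0\in\Lambda(E',B'+N)$. Since $\equiv$ is a right congruence, $z_0$ induces a function between these two finite sets of classes. The last condition in the definition of $\sim$ says that $z_0$ and $z_0'$ induce the same function.

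Now we prove (8). If $z_0$ is empty then so is $z_0'$, and $z=z'$. Otherwise let $\delta$ be the last colour of $z_0$. It occurs more than $N$ times, so $\gamma$ overtakes $\delta$. As there is no conflict, $\delta$ does not return over $\gamma$.

Copy moves between the plays from $xz$ and $xz'$. Until a permitted return is about to delete a letter of $z_0$, their words have the forms $yz_0v$ and $yz_0'v$, where $y$ is a subword of $x$. At such a return, the letter to be deleted is the last one of $z_0$. By (7), $y$ then has fewer than $N$ letters of colour $\gamma$. So $y\in\Lambda(E\setminus\{\gamma\},B')$, and the two positions have the same winner because $yz_0\equiv yz_0'$. This proves (8).

*Step 2: prefixes.* Let $u\in\Lambda(E,B)$. If some $\gamma\in E$ occurs at most $N$ times, then $u\in\Lambda(E\setminus\{\gamma\},B')$, and the induction hypothesis covers it. So assume that each colour in $E$ occurs more than $N$ times.

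For each side, project $u$ to that side and take the longest suffix with no colour in $E$. Call this the ***light suffix*** of the side. Its length is bounded in terms of $B$. Let $u^-$ range over the boundedly many words obtained from $u$ by deleting a final part of each light suffix. The ***profile*** of $u$ consists of the two light suffixes and, for each such deletion, the value $h(u^-)$ and the set

$$\{(q,\gamma,z):\ \gamma\in E,\ z\text{ is a $\gamma$-tail},\ (q,u^-z)\in W\}.$$

By (8) there are finitely many profiles.

Suppose $u$ and $u'$ have the same profile, and copy moves between the plays from $uv$ and $u'v$. Their words have the forms $u^-z$ and $u'^-z$, with corresponding deletions, until a permitted return is about to delete a letter of $u$ whose colour $\gamma$ is in $E$.

At that moment $z$ has no letter of the side of $\gamma$. At least $N$ other letters of colour $\gamma$ precede the returning one. By (6), $z$ is a $\gamma$-tail. The common profile therefore says that the two positions have the same winner.

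Hence $u\equiv u'$. This completes both inductions and proves the lemma. ∎

*The regular alignment.* For an uncoloured configuration, let $\mathcal L$ be the union of the atoms $A$ with the following property: for some stage and some colouring of the stack word, Eve can win from atom $A$ by picking the left side. Define $\mathcal R$ symmetrically. These assertions depend regularly on the stack word, by Lemma 4 and closure of regular languages under forgetting colours.

To check a VC, suppose a left step takes a store pair in such an atom $A$ to a pair in atom $A'$. Adam can make that move, and after Eve's choice of colour, if any, the position is still winning. So either both sides are finished and $A'\Rightarrow Q$, or Eve has a winning choice of side. In both cases $A'$ is contained in the next annotation. Right steps are symmetric.

Finally $P\Rightarrow an(\varepsilon)$, because Eve wins from every atom in $P$. Theorem 2 now gives (1)⇒(2) of Theorem 3. ∎

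The alignment need not be supplied by the user.

**Corollary 5.** *Fix a discipline of tame policies. There is an algorithm that takes two linear programs, a linear spec and a finite set $\Phi$ of linear assertions including the pre- and postcondition. It either returns an $\mathsf{RHL}^\mu$ derivation, or correctly reports that no valid annotated alignment over Boolean combinations of $\Phi$ follows the discipline.*

To prove this, form the game using the atoms of $\Phi$. If Eve wins from every initial atom, a derivation exists by the construction above. Otherwise no such alignment exists. In that case Adam can force a win from some initial atom in boundedly many rounds, since the game is finitely branching. Search for both kinds of witness in parallel. ∎

## VII. The other disciplines have no logic

Suppose some policy $D$ of the discipline is not tame. We construct a computable family of linear judgments with two properties. The set of true members is not recursively enumerable. Every true member has a valid annotated alignment, with linear assertions, all of whose live returns are permitted by $D$.

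Such an alignment follows the discipline, with the other parts empty. A sound, alignment complete logic would derive exactly the true members, using linear assertions, so it could not be effective. This gives (3)⇒(1).

*Aligning digit by digit.* For $d\in\{1,2\}$, let $take(x,d)$ be the action that blocks unless $x\bmod3=d$ and otherwise replaces $x$ by $\lfloor x/3\rfloor$. Extend it to words by sequencing. Let $end$ be $\mathsf{assume}\ x=y=0$. A path that ends with $end$ can be executed just when $x$ and $y$, written in base 3 with least significant digit first, spell the words taken from them.

Both constructions use the following ***alignment on $x$***. It proceeds in rounds. In each round the left runs up to and including its next $take$ on $x$ or its $end$, and then the right does the same. The assertions are:

- $x=x'$ until the last left action of the round;
- $x'\bmod3=d\land x=\lfloor x'/3\rfloor$ after a left $take(x,d)$;
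- $x'=0$ after a left $end$;
- after the last right action, $x=x'$ if both sides took the same digit, and false if their last actions differ.

The assertion is assigned to the side whose turn it is, and all other conditions are false. The VCs are immediate. So this alignment is valid for postcondition false, provided no live history has both sides perform $end$ in the same round. The alignment on $y$ is defined likewise.

*A conflict.* Suppose $\gamma$ overtakes $\delta$ and $\delta$ returns over $\gamma$. By symmetry let $\gamma$ be a left colour. Take an instance $(u_j,v_j)_j$ of Post's correspondence problem over $\{1,2\}$. The unsolvable instances are not recursively enumerable [11]. With $nop$ for $\mathsf{assume}\ true$, define

$$\begin{aligned}
p&\Leftarrow nop\sqcup C, & main&\Leftarrow C;end, & C&=\textstyle\bigsqcup_j\,\big(p;take(x,u_j);take(y,v_j)\big),\\
p'&\Leftarrow nop\sqcup C', & main'&\Leftarrow p';end, & C'&=\textstyle\bigsqcup_d\,\big(p';take(x,d);take(y,d)\big).
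\end{aligned}$$

The left program can terminate exactly when $x$ and $y$ spell the $u$-word and the $v$-word of one nonempty index sequence. The right can terminate exactly when $x$ and $y$ spell the same word. So

$$main\mid main':\ x=x'\land y=y'\approx\!>false$$

is true iff the instance has no solution.

Suppose it has none. Run the left up to and including $nop$, and then the right, keeping the precondition as the assertion. Colour left calls $\gamma$ and right calls $\delta$.

The stack word now determines the rest of both control paths. The left will take some word $U$ from $x$ and $V$ from $y$, and the right will take one word $Z$ from both. Since $U\ne V$, one of them differs from $Z$. Continue with the alignment on $x$ if $U\ne Z$, and on $y$ otherwise.

The two sides disagree before they can perform $end$ in the same round, so the alignment is valid. At every live return the colours form a word $\gamma^m\delta^n$. Returns on both sides are then permitted by $D$.

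*A cycle.* Suppose $\gamma_0,\gamma_1,\dots$ is a periodic sequence of colours in which each overtakes the next. Their sides alternate, and we may assume $\gamma_0$ is a left colour.

We use Conway's theorem [12]: given $n_0$ and a function $g$ on positive integers with $g(n)/n$ periodic, it is undecidable whether the orbit of $n_0$ contains $1$. The positive instances are recursively enumerable, so the negative ones are not. If $K$ is the period, there are natural numbers $a_i,b_i$ with $g(Kk+i)=a_ik+b_i$ for $1\le i\le K$ and $k\ge0$.

Give each side its own copy of

$$\begin{aligned}
p_i&\Leftarrow\big(take(x,1^K);p_i;take(x,1^{a_i})\big)\ \sqcup\ take(x,1^i\,2\,1^{b_i}),\\
C&=take(x,1212)\ \sqcup\ \textstyle\bigsqcup_i\,\big(p_i;take(x,2)\big).
\end{aligned}$$

Call $1^n2$ a *block* of size $n$. The command $C$ takes two blocks, of sizes $(n,g(n))$ or $(1,1)$. Define

$$main\Leftarrow C^*;take(x,12);end,\qquad main'\Leftarrow take(x,1^{n_0}2);C^*;end.$$

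The two programs take the same word exactly when it is an odd number of blocks whose sizes lead from $n_0$ to $1$, each consecutive pair having one of those two forms. The pair $(1,1)$ makes the parity irrelevant. So $main\mid main':x=x'\approx\!>false$ is true iff the orbit avoids $1$. In that case the alignment on $x$ is valid.

Say that a round belongs to block $j$ if each side has taken $j$ digits $2$ in earlier rounds. In the rounds of block $j$, calls are made only by the left if $j$ is even, and only by the right if $j$ is odd. Colour these calls $\gamma_j$.

Their returns occur only in rounds of block $j+1$, and all have occurred before block $j+2$ begins. So at a live return during block $j+1$, the colours form a word $\gamma_j^m\gamma_{j+1}^n$ and the returning letter has colour $\gamma_j$. This is permitted, because $\gamma_j$ overtakes $\gamma_{j+1}$.

This completes the proof of Theorem 3. ∎

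Both constructions use a few simple assertions and a computable alignment. The argument applies even to logics that are allowed arbitrary linear assertions in place of the associated ones.

## VIII. Discussion

We extended alignment completeness to recursive programs in two ways. A regular annotation always has a derivation, in whatever order the calls return. Under a tame discipline every annotation can be replaced by a regular one, and under any other discipline no effective logic suffices.

Alignment completeness is due to Nagasamudram and Naumann [1]. The general theorem for while programs, and the use of Kleene algebra as a side condition, are from [2]. Relational contracts for procedures appear in [3], [4]. Zhou et al. [13] give a proof system that unfolds calls one side at a time and uses earlier goals as hypotheses. The closest work on alignment of recursive programs is that of Cheng and Farzan [6]. They construct single-stack products for an infinite family of well-nested, syntactically specified alignments. Theorem 3 covers arbitrary data-dependent nested alignments, as well as non-nested ones, and gives a matching limit.

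The ingredients of the logic have precedents. Quantifying over commands in hypothetical specifications goes back to Reynolds [14], and guarded recursion is commonly justified by step indexing [7]. The point of Theorem 2 is that Horn contracts with two continuation variables suffice for all regular annotations.

Searching for an alignment over a finite set of predicates was studied for programs without procedures by Shemer et al. [15], and as a game by Beutner and Finkbeiner [16]. The copying argument in Lemma 4 is modelled on the analysis of pushdown games and their regular winning regions [17], [18]. Seth solved games on bounded-phase multi-stack systems [19]. Lemma 4 treats all tame policies by one induction.

The second construction in Sec. VII adapts Hartmanis's representation of computations as the intersection of two context-free languages [20]. The first exploits the freedom to choose an alignment after seeing the stacks. Bounded tree-width of runs makes multi-stack reachability decidable [21], but it does not suffice here. In the histories of the first construction, join consecutive steps, and join each call to its return. Deleting one edge leaves a minor of a three-row grid, so the tree-width is at most four.

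Clarke [22] showed that some combinations of language features admit no relatively complete Hoare logic. The obstacle in Theorem 3 is different. Our language has a relatively complete Hoare logic [23], and hence a relatively complete RHL by sequential composition. What fails is the ability to keep the assertions of an alignment.

The results have limits. Theorem 3 classifies the disciplines of Sec. V, and we do not have a classification of arbitrary sets of histories. Our alignments may depend on the whole past but not on the future. We treat two programs with global variables. Since stores and actions are arbitrary, local variables can be kept in an explicit data stack, but assertions must then describe that stack. Corresponding theorems for assertions that see only local variables, and for three or more programs, remain open.
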